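# Forking and imaginaries in arbitrary ordered abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize forking in every ordered abelian group, over arbitrary real or imaginary parameters, by interpolation conditions on cuts and on congruence balls. A tuple forks if and only if one of its integer linear combinations does. Every type over an algebraically closed set of imaginaries has an invariant global extension, so forking equals dividing over every set. The same proof classifies the imaginaries of all ordered abelian groups: they are weakly eliminated by cosets of three explicit kinds of subgroups.

## 1. Introduction

### Previous results

Hossain [Ho1] characterized forking over real parameters in *regular* ordered abelian groups, those with no proper nontrivial definable convex subgroup. He showed that forking is detected there by single elements, and presented this as a first step towards arbitrary ordered abelian groups. That goal is the value-group part of his programme for forking in Henselian valued fields [Ho3]. Simon [Si] had treated one variable in dp-minimal ordered structures. The corresponding criterion for tuples was left open even for dp-minimal groups [Ho1, §9.4].

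The classification of imaginaries has been in a similar state. Vicaría [Vi] proved weak elimination of imaginaries, after adding quotient sorts, for groups of bounded regular rank. Liccardo [Li] gave negative results in the pure language. Wells [We] studies definable functions to quotients, and surveys the partial results on the general problem.

We solve both problems with no hypothesis on the group.

### Cuts and balls

Let $G$ be a monster model of the theory of a nontrivial ordered abelian group, and let $D=G\otimes\mathbb Q$. We identify convex subgroups of $G$ with their divisible hulls, which are the convex subgroups of $D$. Let $\mathcal S$ be the chain of definable convex subgroups, including $0$ and $D$.

A **cut** is an initial segment of $D$ of the form
$$(a+H)^-=\{x:x<a+H\}\qquad\text{or}\qquad (a+H)^+=(a+H)^-\cup(a+H),$$
where $a\in D$ and $H\in\mathcal S$. A cut determines $H$, its stabilizer, and also the coset $a+H$. The cuts form a chain $\mathcal C$ under inclusion. We embed $D$ and $\mathcal S$ in $\mathcal C$ by $d\mapsto(-\infty,d]$ and $H\mapsto H^+$.

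For $x\in D\setminus G$, let $v(x)$ be the largest convex subgroup $H$ with $x\notin H+G$. Put $v(x)=-\infty$ for $x\in G$. Then
$$v(x)<H\iff x\in H+G,\qquad v(x\pm y)\le\max(v(x),v(y)).$$
For each $n$, the subgroups $v(g/n)$ are uniformly definable in $g\in G$ [CH].

Each $H\in\mathcal S$ gives two **radii** $H^\circ$ and $H^\bullet$, said to have **level** $H$. Radii are ordered by $H^\circ<H^\bullet<H'^\circ$ for $H<H'$. Put
$$K(H^\circ)=\{x:v(x)<H\},\qquad K(H^\bullet)=\{x:v(x)\le H\},\qquad K_m(H)=mK(H^\bullet)+G\quad(m\ge1).$$

A **ball** is a pair $(r,a+K(r))$. A ball $Z$ is a **subball** of $X$ if its coset is contained in that of $X$ and its radius is at most that of $X$. If two balls meet, one is a subball of the other. A **rib coset** of level $H$ is a pair $(H,a+K_m(H))$.

Cuts, balls and rib cosets are imaginaries. We call them the **geometric imaginaries**.

### Results

**Theorem A.** *Let $A,B,C$ be small algebraically closed subsets of $G^{\rm eq}$, with $A\subseteq B\cap C$. The following are equivalent.*

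*(a) $\operatorname{tp}(C/B)$ does not divide over $A$.*

*(b) $\operatorname{tp}(C/B)$ does not fork over $A$.*

*(c) $\operatorname{tp}(C/B)$ has an $A$-invariant global extension.*

*(d) The following three conditions hold.*

- *(I) Every closed interval of $\mathcal C$ with endpoints in $B$ that contains a cut from $C$ contains a cut from $A$.*
- *(II) Every ball in $B$ that has a subball in $C$ has a subball in $A$.*
- *(III) $B\cap C=A$.*

Forking is unchanged by taking algebraic closures, so this describes forking for all parameter sets. For a model $M$, the cuts and balls in $M^{\rm eq}$ are simply those with a centre in $M\otimes\mathbb Q$ and with $H$ defined over $M$.

**Theorem B.** *Let $A\subseteq B$ be any small subsets of $G^{\rm eq}$.*

1. *For $c\in G^n$, the type $\operatorname{tp}(c/B)$ forks over $A$ if and only if $\operatorname{tp}(d/B)$ forks over $A$ for some integer linear combination $d$ of $c$.*
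2. *Every type over $\operatorname{acl}^{\rm eq}(A)$ has an $\operatorname{acl}^{\rm eq}(A)$-invariant global extension. A formula forks over $A$ if and only if it divides over $A$.*

**Theorem C.** *Every $e\in G^{\rm eq}$ is definable from finitely many geometric imaginaries in $\operatorname{acl}^{\rm eq}(e)$.*

To state Theorem C inside $G$, view $H$ as a subgroup of $G$ and put $H^{[m]}=\bigcap_{H'\supsetneq H}(H'+mG)$, with $H'$ convex. Clearing denominators, the theorem says that $G$ weakly eliminates imaginaries in the sorts of pairs $(H,Y)$, where $H$ ranges over a definable family of convex subgroups and $Y$ is a coset of $H$, of $H+nG$, or of $H^{[m]}+nG$.

In a regular group $\mathcal S=\{0,D\}$. Conditions (I) and (II) then concern ordinary intervals and congruence classes, as in Hossain's theorem.

In general, (II) also accounts for pseudo-limits. For example, let $M=\bigoplus_{i<\omega}\mathbb Ze_i$ with $e_0\gg e_1\gg\cdots$, and let $H_k$ be the convex subgroup generated by $e_{k+1}$. The balls of radius $H_k^\circ$ about $(e_0+\dots+e_k)/2$ are nested and have no common point in $M\otimes\mathbb Q$. A ball of the monster model lying inside all of them has no subball defined over $M$, and it divides over $M$.

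### Method

Hossain puts a tuple into a normal form and builds an invariant extension block by block. We use no normal form. To avoid finitely many dividing conditions, we take many well-separated conjugates of the tuple. We then move the *parameters* so that each condition catches at most one conjugate.

The notion of leaning and the dichotomy in Lemma 4.2 are adapted from [Ho1]. Deducing elimination of imaginaries from invariant types follows a strategy used in [HMR].

## 2. Preliminaries

From now on $A\subseteq B$ and $E$ are small algebraically closed subsets of $G^{\rm eq}$, unless stated otherwise. Write $\operatorname{Aut}_E=\operatorname{Aut}(G/E)$. An $E$-ball is a ball in $E$, and $\mathcal C(E)$ is the set of cuts in $E$. We write $x\ll y$ if $n|x|<|y|$ for all $n$.

We regard $D$ as the union of the interpretable sets $\frac1nG$. A sort of geometric imaginaries is obtained by fixing their kind, a denominator for the centre $a$, and a formula for $H$. Codes of one object in different sorts are interdefinable, and we identify them. A *definable family* is a definable subset of one sort. Comparison of cuts, and meeting and inclusion of balls, are definable relations.

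### Quantifier elimination

For a prime $p$, let $S_p=\{0\}\cup\{v(g/p):g\in G\setminus pG\}$. This set contains $v(g/p^r)$ whenever $g\notin p^rG$ [CH]. For $y\in D$, let $t_p(y)$ be the union of the members of $S_p$ not containing $y$, with $t_p(0)=0$. The map $t_p$ is monotone in $|y|$ and depends only on the Archimedean class of $y$.

The *spine* consists of the sorts $S_p,T_p,T_p^+$ of [CH]. Each is a $\emptyset$-definable family of convex subgroups, and $T_p=t_p(G)$. The spine carries inclusion and certain $\emptyset$-definable unary predicates. Thus any finite part of its language describes a coloured chain.

If $G/H$ is discrete, $1_H\in G$ denotes a representative of its least positive element.

**Fact 2.1** (Cluckers–Halupczok [CH, Theorem 1.13]). *Every formula with free variables in $G$ and the spine is equivalent to a Boolean combination of the following formulas. Here $y$ stands for a rational linear combination of the group variables.*

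- *Order atoms:*
  - *$y>0$;*
  - *"$y\in q1_H+H$ for some convex $H$ with $G/H$ discrete", where $q\in\mathbb Q^\times$.*
- *Congruence atoms:*
  - *$y\in G$;*
  - *"$y\in q1_H+H+G$ for some convex $H$ with $G/H$ discrete", where $q\in\mathbb Q\setminus\mathbb Z$;*
  - *"$y\notin G$ and $y\in K_m(v(y))$".*
- *Formulas of the spine, applied to spine variables and to terms $t_p(y)$ and $v(y)$. In a term $v(y)$ the denominators are powers of a single prime, and $-\infty$ is read as $0$.*

*All these formulas are definable in the ordered group.*

This is their language $L_{\rm syn}$ in our notation. Their $\mathfrak s_n(g)$ is $v(g/n)$, and $g\in H^{[p^s]}+p^rG$ means $g/p^r\in K_{p^{s-r}}(H)$. The three atoms in quotation marks are their predicates $=_\bullet$, $\equiv_{m,\bullet}$ and $D_{p^r}^{[p^s]}$.

**Lemma 2.2.** *Let $y,h\in D$.*

1. *If $h\ll y$, then $y$ and $y+h$ satisfy the same order atoms and have the same values under every $t_p$.*
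2. *If $h\in G$ or $v(h)<v(y)$, then $y$ and $y+h$ satisfy the same congruence atoms and have the same value under $v$.*

*Proof.* If $y\in q1_H+H$ with $q\ne0$, then $H=\{h:h\ll y\}$. This gives (1). If $y\in q1_H+H+G$ with $q\notin\mathbb Z$, then $v(y)=H$. Also $K_m(H)\supseteq H+G$, since $H$ is divisible. These give (2). ∎

### Coloured chains and orbits

Write $\equiv_k$ for elementary equivalence up to quantifier depth $k$. We use the following standard Ehrenfeucht–Fraïssé facts about chains with finitely many colours (see [Ro]).

- The relation $\equiv_k$ has finitely many classes and respects ordered sums, also with named points.
- For large $N$, a sum of $N$ copies of a chain is $\equiv_k$ to a sum of $N+1$ copies.

**Lemma 2.3.** *Let $L$ be a coloured chain.*

1. *If $L=L_1+L_2$, every definable relation, restricted to $L_1^m\times L_2^n$, is a finite union of rectangles $X\times Y$.*
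2. *Let $L\preceq L^*$, let $\sigma\in\operatorname{Aut}(L)$, and let $\alpha$ be a tuple in $L^*$. Suppose each $\alpha_i$ compares ($<$, $=$ or $>$) with $l$ and with $\sigma l$ in the same way, for all $l\in L$. Then $\operatorname{tp}(\alpha/L)$ is $\sigma$-invariant.*

*Proof.* For (1), the truth of a formula depends only on the depth-$k$ types of the two tuples in $L_1$ and $L_2$, with the parameters named.

For (2), we compare $(\alpha,\bar l)$ with $(\alpha,\sigma\bar l)$. Entries of $\alpha$ in $L$ are fixed by $\sigma$ and can be absorbed in $\bar l$. It suffices to show that corresponding open intervals of $L^*$ cut out by the two tuples are $\equiv_k$. The only nontrivial case is an interval between some $l$ and some $\alpha_i$.

By symmetry assume $l<\sigma l<\alpha_i$. Then all $\sigma^jl$ lie below $\alpha_i$, and the intervals $(\sigma^jl,\sigma^{j+1}l]$ are pairwise $\equiv_k$. The intervals $(l,\alpha_i)$ and $(\sigma l,\alpha_i)$ consist of $N+1$ and $N$ of these respectively, followed by the same tail. Take $N$ large. ∎

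**Fact 2.4** (Neumann's lemma [Ne]). *Let a group act on a set with finite subsets $\Delta$ and $F$. If every point of $\Delta$ has an infinite orbit, some translate of $\Delta$ is disjoint from $F$.*

## 3. Two completeness properties

**Lemma 3.1.** *The union and the intersection of a nonempty definable family of cuts are cuts.*

*Proof.* By symmetry it suffices to treat the union $I$. We may assume the family has no largest member and, after scaling, that its centres lie in $G$.

At most two cuts with centres in $G$ have the same trace on $G$: the trace determines $H$, and together with the sign it determines $a+H$. Hence the definable set $J=I\cap G$ is cofinal in $I$. If $J=G$, then $I=D$. Otherwise let $H\in\mathcal S$ be the stabilizer of $J$. If $G/H$ is discrete, there is $a\in J$ with $a+1_H\notin J$, and then $I=(a+H)^+$.

Suppose $G/H$ is dense and $I$ is not a cut. Then, in $D/H$, the set $I/H$ has no maximum and its complement has no minimum. Define $J$ by a formula as in Fact 2.1, and let $q_i\in D$ be the zeros of its nonconstant affine terms. Choose $u\in I$ and $u'\notin I$ such that $[u,u']$ misses every $q_i+H$.

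By density and saturation there is $\varepsilon\in G$ with $\varepsilon>H$ and $\varepsilon\ll x-q_i$ for all $i$ and all $x\in[u,u']$. Since $\varepsilon\notin H$, there is $x\in J$ with $x+\varepsilon\notin J$, and we may take $x\ge u$. Let $N$ be a common denominator of the coefficients in the formula. Lemma 2.2 gives $x+N\varepsilon\in J$, a contradiction. ∎

**Lemma 3.2.** *The members of a nonempty $E$-definable chain of balls have a common subball in $E$.*

*Proof.* We may assume the chain has no least member. Let $H_0$ be the intersection of its levels. For each convex $H>H_0$, let $X_H$ be the coset of $H+G$ containing all sufficiently small members of the chain.

It suffices to find $z\in D$ lying in every $X_H$. The intersection of the chain is then $z+K(H_0^\bullet)$, so the ball of radius $H_0^\bullet$ about $z$ is $E$-definable.

Let the centres lie in $\frac1nG$. If $n=1$, take $z=0$. Otherwise write $1=\sum_{p\mid n}e_p$, where each $e_p$ is an integer and $e_p/n$ has $p$-power denominator. If $z_p$ lies in all the cosets $e_pX_H+H+G$, then $z=\sum z_p$ works. So we may assume $n=p^e$ with $e\ge1$.

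Suppose that for some $H_1>H_0$ no member of $S_p$ lies strictly between $H_0$ and $H_1$. Then any two points of $X_{H_1}\cap\frac1nG$ differ by an element of value at most $H_0$, and any such point works.

We may therefore assume that $S_p$ accumulates to $H_0$ from above. Suppose no $z$ exists. Apply Fact 2.1 to the formula
$$\varphi(x,\alpha):\qquad \alpha>H_0\ \text{ and }\ x/n\in X_\alpha\qquad(x\in G,\ \alpha\in S_p).$$
Let $\lambda_ix+a_i$ be its affine terms. Call $i$ *deep* if $p^e$ divides the reduced denominator of $\lambda_i$. For deep $i$, choose an integer $k_i$ with $k_i\lambda_i\equiv1/n\pmod{\mathbb Z}$.

As the $X_H$ have empty intersection, there is $H_1>H_0$ with $-k_ia_i\notin X_{H_1}$ for all deep $i$. For deep $i$ and for $x\in G$ with $x/n\in X_{H_1}$, we get
$$v(\lambda_ix+a_i)\ge v(x/n+k_ia_i)\ge H_1.$$

Choose $\alpha=v(g/p)\in S_p$ with $H_0<\alpha<H_1$. Since $g/p\in H_1+G$, we may take $g\in H_1\cap G$. Put $h=Np^{e-1}g$, where $N$ is prime to $p$ and clears the prime-to-$p$ parts of the denominators of the $\lambda_i$. Then $\lambda_ih\in G$ if $i$ is not deep, and $v(\lambda_ih)<H_1$ for all $i$.

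Choose $x\in G$ with $x/n\in X_\alpha$. After adding a large element of $nG$, we have $h\ll x$ and $a_i\ll x$ for all $i$. Lemma 2.2 now gives $\varphi(x+h,\alpha)$. But $v(h/n)=v(Ng/p)=\alpha$, so $(x+h)/n\notin X_\alpha$. This is a contradiction. ∎

## 4. Gaps

An **$E$-gap** is a maximal convex subset of $\mathcal C$ disjoint from $\mathcal C(E)$. Each $E$-gap is preserved by $\operatorname{Aut}_E$.

**Lemma 4.1.**

1. *Let $\xi$ lie in an $E$-gap $\mathfrak g$. Every small subset of $\mathfrak g$ lies strictly between two $E$-conjugates of $\xi$. In particular, $\mathfrak g$ is the convex hull of the orbit of $\xi$. Moreover $\mathfrak g\cap D$ is cofinal and coinitial in $\mathfrak g$.*
2. *If $H\in\mathcal S$ and $H\le\beta\in\mathcal C(E)$, then $[H,\beta]$ contains a convex subgroup belonging to $E$.*

*Proof.* (1) Let $\xi\le\eta\in\mathfrak g$. If no conjugate of $\xi$ exceeded $\eta$, compactness would give an $E$-definable family containing $\xi$ and bounded by $\eta$. By Lemma 3.1 its union would lie in $\mathcal C(E)\cap[\xi,\eta]$, which is impossible. Saturation and symmetry give the first assertion.

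If $\xi<\xi'$ in $\mathfrak g$, any $x\in\xi'\setminus\xi$ lies in $\mathfrak g\cap D$, and so does its orbit. This gives the last assertion.

(2) Take a $\emptyset$-definable family of convex subgroups containing $H$, and form the union of its members that are at most $\beta$. ∎

A gap is **wide** if it consists of cuts $>0$ and is closed under multiplication by positive rationals. Doubling is an order automorphism of $\mathcal C$ that preserves $\mathcal C(E)$, so it permutes the gaps. Hence a gap containing both $\xi>0$ and $2\xi$ is wide. In particular, a gap containing a convex subgroup is wide.

**Lemma 4.2.** *Let $P$ be the trace on $D$ of an $E$-gap. Either $P$ is a coset of a convex subgroup, or some $E$-definable monotone map $f:D\to\mathcal C$ sends $P$ onto a cofinal and coinitial subset of a wide $E$-gap.*

*Proof.* A convex set closed under $(x,y)\mapsto2x-y$ is a coset of a convex subgroup. If $P$ is not closed in this way then, after possibly replacing $P$ by $-P$, there are $x<y$ in $P$ with $2x-y\notin P$.

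Some $\beta=(a+H)^\pm\in\mathcal C(E)$ then satisfies $2x-y\le\beta<x$. Consequently $y-x\notin H$, and $2x-y\le a\le x$ modulo $H$. The map $f(z)=(z-a+H)^+$ is monotone and $E$-definable, and
$$0\le f(x)\le2f(x)\le f(y),\qquad f(x)<f(y).$$
The orbit of $f(x)$ is cofinal and coinitial in $f(P)$, so it is not a single point. By Lemma 4.1, $f(P)$ is cofinal and coinitial in a gap. The inequalities show that this gap is wide. ∎

The next lemma says that distinct wide gaps can be moved independently.

**Lemma 4.3.** *Let $\mathfrak g_1,\dots,\mathfrak g_k$ be distinct wide $E$-gaps, each labelled "up" or "down". Let $X_i,Y_i\subseteq\mathfrak g_i$ be small. There is $\tau\in\operatorname{Aut}_E$ with $\tau X_i>Y_i$ for the gaps labelled up and $\tau X_i<Y_i$ for the others.*

*Proof.* Put $G^\infty=\bigcap_nnG$. A wide gap meets every $nG$, and its trace on $G$ is type-definable over $E$. So it meets $G^\infty$, and by Lemma 4.1 it does so cofinally and coinitially.

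**Claim.** *If $\mathfrak g\ne\mathfrak g'$ are wide $E$-gaps and $x_0\in\mathfrak g\cap G^\infty$, then $\mathfrak g'$ contains no cut from $\operatorname{acl}^{\rm eq}(Ex_0)$.*

Suppose it does. Since cuts are linearly ordered, this cut is $f(x_0)$ for an $E$-definable function $f$. Choose $y_0\in\mathfrak g'\cap G^\infty$ and $\sigma\in\operatorname{Aut}_E$ with $f(x_0)<y_0<\sigma f(x_0)$. Put $x_i=\sigma^ix_0$ and $y_i=\sigma^iy_0$. The formula $\varphi(x,y)$ expressing $y<f(x)$ satisfies
$$\varphi(x_i,y_j)\iff j<i.\tag{4.1}$$

Write $\varphi$ as in Fact 2.1, with parameters from $G$. Let $F$ be the finite set of Archimedean classes of the nonzero constants in its affine terms. Let $X$ and $Y$ consist of the elements of $\mathfrak g\cap G^\infty$ and $\mathfrak g'\cap G^\infty$, respectively, whose classes are not in $F$. We show that $\varphi$ is a finite union of rectangles on $X\times Y$.

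The congruence atoms and the $v$-terms are constant there, because rational multiples of $x$ and $y$ lie in $G$.

Partition $X$ and $Y$ according to the position of the Archimedean class relative to $F$. On a product of two pieces, each nonzero term $\lambda x+\mu y+b$ has a fixed summand that dominates the others. By Lemma 2.2, each order atom depends on at most one variable, and each $t_p$-term is $t_p(x)$, $t_p(y)$ or a constant.

Let $H$ be the convex subgroup generated by the points of the lower of the two gaps. For points $z$ of the lower gap, $t_p(z)\le H$. Points $z$ of the upper gap lie outside $H$. For them, either $t_p(z)>H$, or $t_p(z)$ is the union of all members of $S_p$ contained in $H$, which is a constant. Refine the partitions accordingly and apply Lemma 2.3(1), splitting the spine just above $H$. It follows that $\varphi$ is a union of finitely many rectangles on $X\times Y$, say $R$ of them.

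By wideness and Lemma 4.1, the Archimedean classes of the $x_i$ and $y_i$ have infinite orbits. Neumann's lemma gives $\rho\in\operatorname{Aut}_E$ with $\rho x_i\in X$ and $\rho y_i\in Y$ for $i\le R+1$. By (4.1), the $R+1$ pairs $(\rho x_{i+1},\rho y_i)$ with $0\le i\le R$ satisfy $\varphi$, and no two lie in the same rectangle. This contradiction proves the claim.

We now prove the lemma by induction on $k$. Say $\mathfrak g_1$ is labelled up. Choose $x\in\mathfrak g_1\cap G^\infty$ below $X_1$, and $\tau_1\in\operatorname{Aut}_E$ with $\tau_1x>Y_1$. By the claim, $\mathfrak g_2,\dots,\mathfrak g_k$ remain wide gaps over $E'=\operatorname{acl}^{\rm eq}(E,\tau_1x)$. Apply the induction hypothesis over $E'$ to the sets $\tau_1X_i$ and $Y_i$ for $i\ge2$, obtaining $\tau'$. Since $\tau'$ fixes $\tau_1x$, the automorphism $\tau'\tau_1$ works. ∎

## 5. Necessity of the conditions

**Proposition 5.1.** *Let $C\supseteq A$ be a small subset of $G^{\rm eq}$. If $\operatorname{tp}(C/B)$ does not divide over $A$, then (I), (II) and (III) hold.*

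*Proof.* For (III), if $e\notin A$ then the formula $z=e$ divides over $A$.

For (I), suppose $[\beta,\beta']$ misses $\mathcal C(A)$. Lemma 4.1 gives $\sigma\in\operatorname{Aut}_A$ with $\sigma\beta>\beta'$. The intervals $\sigma^i[\beta,\beta']$ are pairwise disjoint, so the formula $\beta\le z\le\beta'$ divides over $A$.

For (II), it suffices to show that a ball $X$ with no $A$-subball has infinitely many pairwise disjoint $A$-conjugates. The formula "$z$ is a subball of $X$" then divides over $A$.

Suppose not. By compactness, $X$ belongs to an $A$-definable family $\mathcal Y$ of balls in which the maximal number $k$ of pairwise disjoint members is finite. Choose disjoint members $X_1,\dots,X_k$, and let $\mathcal Y_i$ be the set of members meeting $X_i$. By maximality of $k$, these sets cover $\mathcal Y$.

Each $\mathcal Y_i$ is a chain, since two disjoint members of it would be subballs of $X_i$ and could replace $X_i$. Every chain in $\mathcal Y$ lies in some $\mathcal Y_i$, since the nonempty finite sets $\{i:X'\text{ meets }X_i\}$ are nested as $X'$ runs through the chain. Finally, $X_i\notin\mathcal Y_j$ for $j\ne i$.

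Thus the $\mathcal Y_i$ are exactly the maximal chains of $\mathcal Y$, and $\operatorname{Aut}_A$ permutes them. As $A$ is algebraically closed, each is $A$-definable. One of them contains $X$, and Lemma 3.2 gives an $A$-subball of $X$, a contradiction. ∎

We next isolate the instances of (I)–(III) that we shall use.

Say that a cut $\xi$ **leans** if every closed interval with endpoints in $\mathcal C(B)$ that contains $\xi$ meets $\mathcal C(A)$. For $\xi\notin\mathcal C(A)$, this says that $\xi$ lies in a $B$-gap which is an initial or final segment of its $A$-gap. By Lemma 4.1, it is equivalent that the $B$-orbit of $\xi$ be coinitial or cofinal in its $A$-gap.

If $Z$ is a ball not containing $d$, then $v(d-z)$ is the same for all $z\in Z$. We denote it by $v(d-Z)$.

**Definition 5.2.** An element $d\in D$ is **free from $B$ over $A$** if:

- **(F1)** $d$ leans, and so does $v(d-Z)$ for every $A$-ball $Z$ not containing $d$;
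- **(F2)** every $B$-ball containing $d$ has an $A$-subball;
- **(F3)** every rib coset in $B$ that contains $d$ and has level in $A$ belongs to $A$.

A tuple from $G$ is free if all its rational linear combinations are. We use the same definition when $B=G^{\rm eq}$ and the tuple lies in an elementary extension of $G$.

If (I)–(III) hold for a set $C\supseteq\operatorname{dcl}^{\rm eq}(Ad)$, then $d$ is free. For (F2), note that $(0^\circ,d+G)$ is a subball of every ball containing $d$.

## 6. Extension

**Proposition 6.1.** *If $c\in G^n$ is free from $B$ over $A$, then $\operatorname{tp}(c/B)$ has a global extension whose realizations are free from $G^{\rm eq}$ over $A$.*

*Proof.* Freeness from $G^{\rm eq}$ means avoiding a collection of definable conditions. By compactness it suffices to realize $\operatorname{tp}(c/B)$ while avoiding finitely many of them. Below, $\ell$ denotes a rational linear form.

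**Step 0: the forms of the conditions.** We may assume each condition has one of four forms.

1. $\xi(x)\in[\beta,\beta']$, where $\xi$ is an $A$-definable function, $\xi(c)$ leans, and $\xi(c),\beta,\beta'$ lie in one wide $A$-gap.
2. $\ell(x)\in[b,b']$, where $b<b'$ are in $D$, $\ell(c)$ leans, and $\ell(c),b,b'$ lie in one $A$-gap whose trace on $D$ is a coset of a convex subgroup $W$.
3. $\ell(x)\in X$, where $X$ is a ball with no $A$-subball.
4. $\ell(x)\in Y$, where $Y\notin A$ is a rib coset with level in $A$.

Forms 3 and 4 come from (F2) and (F3). A condition from (F1) puts $\ell(x)$ or $v(\ell(x)-Z)$ in an interval inside an $A$-gap. If the value at $c$ is outside that gap, no realization of $\operatorname{tp}(c/A)$ satisfies the condition, and we discard it.

Otherwise a condition on $v(\ell(x)-Z)$ has form 1. For a condition on $\ell(x)$, enlarge the interval within the gap so that its endpoints lie in $D$, and apply Lemma 4.2. The condition then has form 2, or implies one of form 1 with $\xi=f\circ\ell$. In the latter case $f(\ell(c))$ leans, by the description of leaning in terms of orbits.

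For each condition of form 2, note that $W$ is $\operatorname{Aut}_A$-invariant, and put
$$W_0=\{h\in D:\ |h|\le\beta\le w\text{ for some }\beta\in\mathcal C(B),\ w\in W\}.$$
This is a convex subgroup of $W$, and a union of a small family of $B$-definable sets.

As $d=\ell(c)$ leans, for each $w\in W$ it has a $B$-conjugate at distance greater than $w$. By saturation there is $\sigma\in\operatorname{Aut}_B$ with $\sigma d-d\notin W_0$. The cosets $\sigma^id+W_0$ form a strictly monotone sequence. So $d+W_0$ has an infinite $\operatorname{Aut}_B$-orbit.

**Step 1: separated conjugates.** Let $N$ exceed the number of conditions. Choose realizations $c_1,\dots,c_N$ of $\operatorname{tp}(c/B)$ such that, for $i\ne j$:

- **(S1)** if $f$ is a $B$-definable function and $f(c_i)=f(c_j)$, then $f(c_i)\in B$;
- **(S2)** $\ell(c_i)-\ell(c_j)\notin W_0$, for each condition of form 2.

They can be chosen successively. The requirements on $c_j$ form a partial type over $Bc_1\dots c_{j-1}$. Each finite part is satisfiable by Neumann's lemma, applied to $\operatorname{Aut}_B$ acting on the disjoint union of $G^{\rm eq}$ and the quotients $D/W_0$.

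Each $c_i$ is free from $B$ over $A$. Let $\Xi$ be the small set of cuts definable over $Bc_1\dots c_N$.

**Step 2: moving the parameters.** The *scales* of a condition are $\beta$ and $\beta'$ in form 1, the element $b'-b$ in form 2, and the level of $X$ in form 3. Call a wide $B$-gap *high* if it is a final segment of the $A$-gap containing it, and *low* otherwise.

We may apply any $\tau\in\operatorname{Aut}_B$ to the parameters of all the conditions. This preserves their forms and the groups $W,W_0$. If $c_i$ avoids the new conditions, then $\tau^{-1}c_i$ avoids the old ones. By Lemma 4.3 we can therefore assume:

- **(S3)** a scale in a high gap $\mathfrak g$ lies strictly below $\Xi\cap\mathfrak g$, and a scale in a low gap $\mathfrak g$ lies strictly above $\Xi\cap\mathfrak g$.

**Step 3: each condition holds for at most one $c_i$.** This will finish the proof, by the choice of $N$. Write $d_i=\ell(c_i)$.

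*Form 1.* Suppose $\xi(c_i)\in[\beta,\beta']$. The $B$-gap $\mathfrak g$ of $\xi(c_i)$ is an initial or final segment of a wide $A$-gap. It therefore contains $\xi(c_i)/2$ or $2\xi(c_i)$, and so is wide. If $\mathfrak g$ is high, then $\beta'\in\mathfrak g$. If it is low, it is an initial segment, and $\beta\in\mathfrak g$. Both cases contradict (S3), as $\xi(c_i)\in\Xi$.

*Form 2.* Suppose $d_i,d_j\in[b,b']$ with $i\ne j$. By (S2), $\delta=|d_i-d_j|$ lies in $W\setminus W_0$. By the definition of $W_0$, all elements of $W$ that are at least $\delta$ lie in a single $B$-gap $\mathfrak g$.

This gap contains $2\delta$, so it is wide. It is high, because the $A$-orbit of $\delta$ lies in $W$. But it contains the scale $b'-b\ge\delta$, and $\delta\in\Xi$. This contradicts (S3).

*Form 3.* Suppose $d_i,d_j\in X$ with $i\ne j$. Let $X$ have radius $r$ and level $H$. By (S1) and (F2):

$(*)$ If $r'$ is a radius with level in $B$ and $d_i-d_j\in K(r')$, then the ball of radius $r'$ about $d_i$ has an $A$-subball.

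As $X$ has no $A$-subball, no such $r'$ is at most $r$. Hence $\gamma=v(d_i-d_j)$ is not $-\infty$, and $[\gamma,H]$ contains no convex subgroup from $B$. By Lemma 4.1(2), $\gamma$ and $H$ lie in one $B$-gap $\mathfrak g$, which is wide. Since $\gamma\in\Xi$ and $\gamma\le H$, (S3) shows that $\mathfrak g$ is low.

Let $\hat{\mathfrak g}$ be the $A$-gap containing $\mathfrak g$. It contains a cut from $B$ above $\mathfrak g$. By Lemma 4.1(2), it contains a convex subgroup $H'\in B$ with $H'>H$. By $(*)$, the ball of radius $H'^\circ$ about $d_i$ has an $A$-subball $Z$.

The level of $Z$ belongs to $A$ and is at most $H'$, so it lies below all of $\hat{\mathfrak g}$. Thus $Z$ has smaller radius than $X$. It is not a subball of $X$, so it is disjoint from $X$. Therefore $\delta=v(d_i-Z)$ is defined, and
$$H\le\delta<H'.$$

By (F1), $\delta$ leans. Since $H'\in\hat{\mathfrak g}\cap\mathcal C(B)$ lies above $\delta$, the $B$-gap of $\delta$ is an initial segment of $\hat{\mathfrak g}$. That gap then contains $H$, so it equals $\mathfrak g$. Now $\delta\in\Xi\cap\mathfrak g$ and $H\le\delta$, contradicting (S3) for the low gap $\mathfrak g$.

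*Form 4.* If $d_i,d_j\in Y$ with $i\ne j$, then $Y\in B$ by (S1). Then $Y\in A$ by (F3), a contradiction. ∎

## 7. Invariance

**Proposition 7.1.** *Let $c$ be a tuple in $G^*\succeq G$ that is free from $G^{\rm eq}$ over $A$. Then $\operatorname{tp}(c/G)$ is fixed by every $\sigma\in\operatorname{Aut}(G)$ that fixes the geometric imaginaries in $A$.*

*Proof.* Call objects coming from $G$ *old*, and interpret them in $G^*$. Fix a rational linear combination $d$ of $c$. We begin with two observations.

**(i)** *If $\xi$ is $d$, or $v(d-Z)$ for an $A$-ball $Z$, then $\xi$ compares in the same way with $\beta$ and with $\sigma\beta$, for every old cut $\beta$.*

Indeed, if $\sigma\beta\ne\beta$, the closed interval between them contains no cut fixed by $\sigma$. So it misses $\mathcal C(A)$, and by (F1) it misses $\xi$.

**(ii)** *For an old ball $X$, we have $d\in X$ if and only if $d\in\sigma X$.*

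Suppose $d\in X$. By (F2), $X$ has an $A$-subball $Z$, which is also a subball of $\sigma X$. If $d\in Z$ we are done. Otherwise, membership of $d$ in $X$ and in $\sigma X$ is decided by comparing $v(d-Z)$ with their levels, and (i) applies. For the converse use $\sigma^{-1}$.

Now let $b\in D$, and put $y=d-b$ and $y'=d-\sigma b$. By (i) and (ii), for all old $\beta$ and $H$:
$$y\text{ compares with }\beta\text{ as }y'\text{ does with }\sigma\beta,\qquad v(y)\text{ compares with }H\text{ as }v(y')\text{ does with }\sigma H.\tag{7.1}$$

Call a pair of convex subgroups *good* if it is $(H,\sigma H)$ with $H$ old, or if it is $(\alpha,\alpha)$ where $\alpha$ compares in the same way with $H$ and $\sigma H$ for all old $H$.

We show that $y$ and $y'$ satisfy the same atoms, and that the pairs $(t_p(y),t_p(y'))$ and $(v(y),v(y'))$ are good. The proposition then follows from Fact 2.1 and Lemma 2.3(2). By the symmetry between $\sigma$ and $\sigma^{-1}$, it suffices to transfer atoms from $y$ to $y'$.

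**Order data.** By (7.1), $y$ and $y'$ have the same sign. We may assume they are nonzero.

*Case 1: $y$ has the Archimedean class of some $e\in D$.* Then $y'$ has the class of $\sigma e$, so $(t_p(y),t_p(y'))=(t_p(e),\sigma t_p(e))$.

Suppose $y\in q1_H+H$. Then $e$ is also a nonzero rational multiple of $1_H$ modulo $H$. After rescaling $e$ we have $y-e\ll e$, and (7.1) gives $y'-\sigma e\ll\sigma e$. By Lemma 2.2 the atom passes from $y$ to $e$, then to $\sigma e$, and then to $y'$.

*Case 2: the Archimedean class of $y$ is not old.* By (7.1), neither is that of $y'$. Since $y-y'\in D$, it follows that $y-y'\ll y$. So $y$ and $y'$ satisfy the same order atoms, and $t_p(y)=t_p(y')$.

For old $H$, the sets $\{x:t_p(x)\le H\}$ and $\{x:t_p(x)<H\}\cup\{0\}$ are old definable convex subgroups, and they depend equivariantly on $H$. Thus (7.1) shows that the pair $(t_p(y),t_p(y'))$ is good.

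**Congruence data.** By (7.1) with $H=0$, we have $y\in G^*$ if and only if $y'\in G^*$. In that case the atoms agree and both values are read as $0$. Assume $y,y'\notin G^*$.

*Case 1: $v(y)$ is not old.* By (7.1), neither is $v(y')$. Since $y-y'\in D$, it follows that $v(y-y')<v(y)$. So the atoms agree and $v(y)=v(y')$. The pair is good by (7.1).

In the remaining cases $v(y)=H$ is old. Then $v(y')=\sigma H$, so the pair is good.

*Case 2: $v(y-e)<H$ for some $e\in D$.* By (ii), $v(y'-\sigma e)<\sigma H$. By Lemma 2.2, each atom passes from $y$ to $e$, then to $\sigma e$, and then to $y'$.

*Case 3: there is no such $e$.* Then $H$ is the least of the values $v(d-b')$ for $b'\in D$. By (ii), both $\sigma H$ and $\sigma^{-1}H$ are among these values, so $\sigma H=H$. This argument applies to every automorphism in $\operatorname{Aut}_A$. Hence $H\in A$.

No atom of the second congruence kind holds of $y$. Its witness would be $v(y)=H$, and then $e=q1_H$, with $1_H$ chosen in $G$, would put us in Case 2.

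Finally, suppose $y\in K_m(H)$. Then $d$ lies in the old rib coset $(H,b+K_m(H))$. By (F3) this rib coset belongs to $A$, so it is fixed by $\sigma$. Therefore $y'\in K_m(H)$. ∎

## 8. Proofs of the theorems

Propositions 6.1 and 7.1 give the following statement. It extends to small infinite tuples by compactness.

$(\dagger)$ *If a tuple $c$ from $G$ is free from $B$ over $A$, then $\operatorname{tp}(c/B)$ has a global extension fixed by every automorphism that fixes the geometric imaginaries in $A$.*

**Proof of Theorem B.** For (1), we may assume $A$ and $B$ are algebraically closed. Suppose no integer combination of $c$ forks. Then no rational combination $d$ does. Proposition 5.1, applied to $\operatorname{dcl}^{\rm eq}(Ad)$, shows that each such $d$ is free. By $(\dagger)$, $\operatorname{tp}(c/B)$ has an $A$-invariant global extension, and so does not fork over $A$. The converse is immediate.

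For (2), every tuple from $G$ is trivially free from $\operatorname{acl}^{\rm eq}(A)$ over $\operatorname{acl}^{\rm eq}(A)$. So $(\dagger)$ gives an invariant extension of its type. Imaginary tuples are definable from real ones, so the same holds for them.

In particular, no type over $A$ forks over $A$; that is, $A$ is an *extension base*. Ordered abelian groups are NIP [GS]. In NIP theories, and more generally in $\mathrm{NTP}_2$ theories, forking equals dividing over extension bases [CK, Theorem 1.2]. ∎

**Proof of Theorem A.** The implications (c)⇒(b)⇒(a) hold in every theory, and (a)⇒(d) is Proposition 5.1.

Assume (d). Choose a small tuple $c$ from $G$ with $C\subseteq\operatorname{dcl}^{\rm eq}(c)$. Put $C'=\operatorname{acl}^{\rm eq}(c)$ and $B'=\operatorname{acl}^{\rm eq}(BC)$. By Theorem B(2), after conjugating $c$ over $C$ we may assume that $\operatorname{tp}(C'/B')$ does not divide over $C$. By Proposition 5.1, conditions (I)–(III) hold for $C'$ and $B'$ over $C$.

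We combine this with (d).

- An interval with endpoints in $B$ that contains a cut from $C'$ contains one from $C$, hence one from $A$.
- A $B$-ball with a subball in $C'$ has one in $C$, hence one in $A$.
- We have $C'\cap B\subseteq C\cap B=A$.

So (I)–(III) hold for $C'$ and $B$ over $A$. Thus $c$ is free from $B$ over $A$. The invariant extension of $\operatorname{tp}(c/B)$ given by $(\dagger)$ induces one of $\operatorname{tp}(C/B)$. ∎

**Proof of Theorem C.** Write $e=f(c)$, with $c\in G^n$ and $f$ a $\emptyset$-definable function. Apply $(\dagger)$ with $A=B=\operatorname{acl}^{\rm eq}(e)$. The resulting global type contains the formula $f(x)=e$. Every automorphism fixing the geometric imaginaries in $A$ fixes this type, and therefore fixes $e$. So $e$ is definable over those imaginaries, and hence over finitely many of them. ∎

## 9. Two consequences

The first confirms the criterion proposed in [Ho1, §9.4].

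**Corollary 9.1.** *Let $G$ be dp-minimal, let $A\subseteq G$ be small, and let $M\supseteq A$ be an $(|A|+\aleph_0)^+$-saturated model. Then $\operatorname{tp}(c/M)$ forks over $A$ if and only if*
$$b_1\le d\le b_2$$
*for some integer linear combination $d$ of $c$ and some $b_1\equiv_Ab_2$ in $M\setminus\operatorname{dcl}(A)$.*

*Proof.* Such an interval lies within a gap over $\operatorname{acl}^{\rm eq}(A)$, so it divides over $A$.

Conversely, in a dp-minimal ordered abelian group every $G/nG$ is finite [JSW]. Each coset $d+G$ is therefore algebraic over $\emptyset$. So (F2), (F3) and the second half of (F1) hold automatically. If the type forks then, by $(\dagger)$, some combination $d$ fails to lean, and we may clear its denominators.

Thus $d$ lies in an interval with $M$-definable endpoints inside a gap. By Lemma 4.1 there are $A$-conjugates of $d$ on both sides of this interval. By saturation they can be taken in $M$. ∎

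The second concerns valued fields. Let $K$ be Henselian of residue characteristic zero, with residue field $k$ and value group $\Gamma$. Hossain [Ho2, Theorem 1.1] proved that every subset of $K$ is an extension base, under the following hypotheses:

- all the groups $k^\times/(k^\times)^n$ are finite;
- nonforking in $k$ is algebraic independence;
- all sets are extension bases in $k$ and in $\Gamma$.

Theorem B removes the hypothesis on $\Gamma$. The hypotheses on $k$ hold for algebraically closed and pseudofinite fields, and then $K$ is $\mathrm{NTP}_2$ [Ch]. With [CK] this gives:

**Corollary 9.2.** *Let $K$ be a Henselian valued field whose residue field is algebraically closed or pseudofinite of characteristic zero, with arbitrary value group. Every subset of $K$ is an extension base, and forking equals dividing over it.*

## References

- [Ch] A. Chernikov, *Theories without the tree property of the second kind*, Ann. Pure Appl. Logic 165 (2014).
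- [CK] A. Chernikov and I. Kaplan, *Forking and dividing in NTP₂ theories*, J. Symbolic Logic 77 (2012).
- [CH] R. Cluckers and I. Halupczok, *Quantifier elimination in ordered abelian groups*, Confluentes Math. 3 (2011), 587–615.
- [GS] Y. Gurevich and P. H. Schmitt, *The theory of ordered abelian groups does not have the independence property*, Trans. Amer. Math. Soc. 284 (1984).
- [Ho1] A. Hossain, *Forking and invariant types in regular ordered Abelian groups*, arXiv:2312.12279.
- [Ho2] A. Hossain, *Extension bases in Henselian valued fields*, arXiv:2210.01567.
- [Ho3] A. Hossain, *Forking in valued fields and related structures*, PhD thesis, Université Paris-Saclay, 2024, arXiv:2409.16393.
- [HMR] E. Hrushovski, B. Martin and S. Rideau, *Definable equivalence relations and zeta functions of groups*, with an appendix by R. Cluckers, J. Eur. Math. Soc. 20 (2018).
- [JSW] F. Jahnke, P. Simon and E. Walsberg, *Dp-minimal valued fields*, J. Symbolic Logic 82 (2017).
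- [Li] M. Liccardo, *Ordered abelian groups that do not have elimination of imaginaries*, arXiv:2105.14646.
- [Ne] P. M. Neumann, *The structure of finitary permutation groups*, Arch. Math. 27 (1976).
- [Ro] J. G. Rosenstein, *Linear Orderings*, Academic Press, 1982.
- [Si] P. Simon, *On dp-minimal ordered structures*, J. Symbolic Logic 76 (2011).
- [Vi] M. Vicaría, *Elimination of imaginaries in ordered abelian groups with bounded regular rank*, arXiv:2106.01500.
- [We] H. Wells, *Definable functions to quotients in ordered abelian groups*, arXiv:2604.00122.
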